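\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\br{{\mathbf r}}
\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}
\def\z{{\mathbf z}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\ST{{\mathcal{ST}}}
\def\aux{\operatorname{aux}}
\def\fcone{\operatorname{fcone}}
\def\cyc{\operatorname{cycle}}
\def\wt{\operatorname{wt}}
\def\ch{\operatorname{ch}}
\def\tp{\operatorname{top}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 52B20; Secondary 52B12, 05A15, 05C05}

\begin{document}
\title[Shortest generating functions of transportation polytopes]{Shortest generating functions of central transportation polytopes}
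\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, Liu and Yoshida wrote the multivariate generating function (MGF) of the Birkhoff polytope as a sum over trees, and Liu extended their formula to central transportation polytopes of order $kn\times n$. We give such a formula for every order $m\times n$, as requested by Sturmfels. Its trees are read off from labeled rational Dyck paths. We then prove that the formula cannot be shortened. For every order except $3\times 3$, no expression of Barvinok's type that is valid for all dilations has fewer terms, even if signs, arbitrary numerators and arbitrary binomial denominators are allowed. For order $3\times 3$ the minimum is $12$ rather than $18$.
\end{abstract}

\maketitle

\section{Introduction}

The lattice points of a polytope $P$ are recorded by its \emph{multivariate generating function} (MGF) $f(P,\z)=\sum_\alpha \z^\alpha$, where $\alpha$ runs over these points. When $P$ is integral of dimension $D$, the theorems of Brion and Barvinok \cite{BP} provide expressions
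\begin{equation}\label{equ:barvinok}
f(tP,\z)=\sum_{i=1}^{\ell}\z^{tv_i}\,\frac{p_i(\z)}{(1-\z^{r_{i,1}})\cdots(1-\z^{r_{i,D}})}\qquad\text{for all integers } t\ge 1,
\end{equation}
from which the volume and the Ehrhart polynomial can be extracted. We call \eqref{equ:barvinok} a \emph{formula of length $\ell$} for $P$ whenever the $v_i$ are integer vectors, the $r_{i,j}$ are nonzero integer vectors, and the $p_i$ are complex Laurent polynomials, all independent of $t$. Triangulating the vertex cones or their polars, perturbing $P$, and taking signed decompositions all lead to formulas in this sense. For an interesting family of polytopes, one wants a formula that is both explicit and short.

In this paper we find a shortest formula for every central transportation polytope. For positive integer vectors $\br=(r_1,\dots,r_m)$ and $\bc=(c_1,\dots,c_n)$ with equal sums, the \emph{transportation polytope} $\cT(\br,\bc)$ of order $m\times n$ consists of the nonnegative matrices with row sums $\br$ and column sums $\bc$. Its dimension is $D=(m-1)(n-1)$. It is \emph{central} if $\br=(a,\dots,a)$ and $\bc=(b,\dots,b)$. The case $m=n$, $a=b=1$ is the Birkhoff polytope $B_n$.

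De Loera, Liu and Yoshida \cite{DLY} found a formula for $B_n$ indexed by permutations and rooted trees. As reported in \cite{Liu}, Sturmfels asked for a similar description by trees for all central transportation polytopes. Liu \cite{Liu} expressed the MGF of any transportation polytope as a sum over the vertices of a perturbed polytope. For central polytopes of order $kn\times n$, she identified these vertices with the spanning trees of $K_{kn,n}$ having a prescribed right degree sequence, which answers the question for those orders \cite[Theorem 1.2]{Liu}. Our first result removes the divisibility hypothesis. We need some definitions to state it.

Let $u_1,\dots,u_m$ and $w_1,\dots,w_n$ be the left and right vertices of $K_{m,n}$. Let $\cD_{m,n}$ be the set of \emph{primitive rational Dyck paths}. These are the walks $0=h_0,h_1,\dots,h_{m+n}=0$ with $m$ up steps $+n$ and $n$ down steps $-m$ in which all intermediate heights are positive. Every step but the last has a \emph{parent}:
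\begin{itemize}
\item the parent of an up step starting at height $h$ is the first later step that ends at height at most $h$;
\item the parent of a down step ending at height $h$ is the last earlier step that starts at height less than $h$.
\end{itemize}
Label the up steps bijectively by the $u_i$ and the down steps by the $w_j$, so that the last step receives $w_n$ and steps with a common parent receive increasing indices. Let $\cL_{m,n}$ be the set of paths labeled in this way. For $\pi\in\cL_{m,n}$, let $T(\pi)$ be the graph that joins each label to the label of its parent.

\begin{thm}\label{thm:formula}
Let $\cT(\br,\bc)$ be a central transportation polytope of any order $m\times n$, with row sums $a$ and column sums $b$. The graphs $T(\pi)$, $\pi\in\cL_{m,n}$, are distinct spanning trees of $K_{m,n}$, and for all integers $t\ge1$,
\begin{equation}\label{equ:main}
f(t\,\cT(\br,\bc),\z)=\sum_{\pi\in\cL_{m,n}}\z^{tM_{T(\pi)}}\prod_{e\notin E(T(\pi))}\frac1{1-\z^{\cyc(T(\pi),e)}}.
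\end{equation}
Here $\cyc(T,e)$ is the signed incidence matrix of the cycle in $T\cup e$, and $M_T$ is the vertex of $\cT(\br,\bc)$ supported on $T$, given explicitly in Lemma \ref{lem:trees}. The number of terms is
\begin{equation}\label{equ:phi}
\varphi(m,n)=m!\,(n-1)!\sum_{\delta\in\cD_{m,n}}\ \prod_{i=1}^{m+n}\frac1{\ch_i(\delta)!},
\end{equation}
where $\ch_i(\delta)$ is the number of steps of $\delta$ whose parent is the $i$th step.
\end{thm}

Theorem \ref{thm:general} gives a version for arbitrary $\br$ and $\bc$. Our main result is that \eqref{equ:main} is optimal, with exactly one exception.

\begin{thm}\label{thm:optimal}
The minimum length of a formula for a central transportation polytope of order $m\times n$ is $\varphi(m,n)$ whenever $(m,n)\ne(3,3)$. For order $3\times3$ the minimum length is $12$, whereas $\varphi(3,3)=18$.
\end{thm}

In particular, the formula of \cite{DLY} for $B_n$, which has $n!\,n^{n-2}$ terms, is a shortest one if and only if $n\neq3$. We prove the lower bound separately for the feasible cone at each vertex (Theorem \ref{thm:local}). When $m$ and $n$ are coprime, the polytope is simple and the bound is immediate. The difficulty lies at the degenerate vertices, where terms could cancel and could involve rays unrelated to $K_{m,n}$.

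We comment on related work. It is shown in \cite[Section 3]{DLY} that all triangulations of the polar of a vertex cone of $B_n$ that use no new rays have the same size. This does not constrain signed decompositions, such as those of \cite{BP,XXZ}, and we know of no earlier determination of the minimum length even for $B_n$. Theorem \ref{thm:optimal} concerns the MGF in all $mn$ variables, so it does not limit methods that compute Ehrhart polynomials without it, such as \cite{JXZZ}.

The proof of Theorem \ref{thm:formula} combines Liu's perturbation with an encoding of trees. The trees are the strongly feasible trees of Cunningham \cite{Cun}. Plane bipartite trees with prescribed vertex weights were counted by Kochetkov \cite{Koc} and encoded by permutations by Lu and Song \cite{LS}. Our Lemma \ref{lem:code} is an encoding of the same kind, adapted to the edges of weight zero that the perturbation produces. The number $\varphi(m,n)$ is also the maximum number of vertices of a transportation polytope of order $m\times n$ \cite[Lemma 5.10]{Liu}, a quantity studied in \cite{KW,Bol,YKK}.

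Section \ref{sec:background} collects the results we quote. Section \ref{sec:code} gives the encoding, and Section \ref{sec:central} applies it to central polytopes. In Section \ref{sec:method} we reduce lower bounds on length to an inequality about bases of the cycle space of a graph. We prove that inequality in Section \ref{sec:optimal}.

\section{Background}\label{sec:background}

\subsection{Generating functions}
The \emph{feasible cone} $\fcone(P,v)$ of a polytope $P$ at a vertex $v$ is the cone generated by $P-v$. If $P$ is integral, the MGFs of these cones are rational functions, and Brion's theorem (see \cite{BP}) gives
\begin{equation}\label{equ:brion}
f(tP,\z)=\sum_{v}\z^{tv}f(\fcone(P,v),\z)\qquad(t=1,2,\dots).
\end{equation}

\subsection{Cycle spaces}
Graphs may have loops and parallel edges, which count as cycles of lengths $1$ and $2$. Let $\Gamma$ be a connected graph with a fixed orientation. Its \emph{cycle space} $Z(\Gamma)$ consists of the \emph{circulations}, that is, the real functions on the edges with inflow equal to outflow at every vertex. A circulation is determined by its values off a spanning tree, and these values are arbitrary. Contracting a forest induces an isomorphism of cycle spaces. The orthogonal complement of $Z(\Gamma)$ consists of the potential differences of real functions on the vertices.

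\subsection{Transportation polytopes}
We identify the position $(i,j)$ of a matrix with the edge $u_iw_j$, directed from $u_i$ to $w_j$. Then $V=Z(K_{m,n})$ is the $D$-dimensional space of matrices whose row and column sums vanish. For a spanning tree $T$ and an edge $e\notin E(T)$, let $\cyc(T,e)$ be the element of $V$ that is $1$ on $e$ and $0$ on the other edges outside $T$. These matrices form a basis of $V$. The \emph{auxiliary graph} $\aux(M)$ of $M\in\cT(\br,\bc)$ is the spanning subgraph formed by the positive entries of $M$. The point $M$ is a vertex exactly when $\aux(M)$ is a forest \cite{KW}.

For $0<\varepsilon<1/m$, put
\[
\br(\varepsilon)=(r_1-\varepsilon,\dots,r_m-\varepsilon),\qquad \bc(\varepsilon)=(c_1,\dots,c_{n-1},c_n-m\varepsilon).
\]

\begin{thm}[Lemmas 5.1 and 5.5 and Corollary 5.7 in \cite{Liu}]\label{thm:liu}
The auxiliary graphs of the vertices of $\cT(\br(\varepsilon),\bc(\varepsilon))$ are spanning trees, and the set $\ST(\br,\bc)$ of these trees does not depend on $\varepsilon$. Each $T\in\ST(\br,\bc)$ contains the auxiliary graph of exactly one vertex $M_T$ of $\cT(\br,\bc)$. For every vertex $M$ of $\cT(\br,\bc)$,
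\[
f(\fcone(\cT(\br,\bc),M),\z)=\sum_{\substack{T\in\ST(\br,\bc)\\ T\supseteq\aux(M)}}\ \prod_{e\notin E(T)}\frac1{1-\z^{\cyc(T,e)}}.
\]
\end{thm}

\section{An encoding for transportation polytopes}\label{sec:code}

In this section $\br$ and $\bc$ are arbitrary positive integer vectors with equal sums. Put $\wt(u_i)=r_i$ and $\wt(w_j)=-c_j$, and let the weight of a subgraph be the total weight of its vertices. We root spanning trees at $w_n$ and write $T_v$ for the subtree consisting of $v$ and its descendants.

\begin{defn}
A rooted subtree $T$ of $K_{m,n}$ is \emph{admissible} if $\wt(T_u)>0$ for each of its left vertices $u$ and $\wt(T_w)\le0$ for each of its right vertices $w$.
\end{defn}

\begin{lem}\label{lem:trees}
$\ST(\br,\bc)$ is the set of admissible spanning trees. For such a tree $T$, the entry of $M_T$ on the edge between $v$ and its parent is $|\wt(T_v)|$, and the entries outside $T$ are zero.
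\end{lem}

\begin{proof}
For any spanning tree $T$, exactly one real matrix supported on $T$ has margins $\br(\varepsilon)$ and $\bc(\varepsilon)$. Let $l(T_v)$ be the number of left vertices of $T_v$. Summing the margin equations over $T_v$, with signs, shows that the entries above a left vertex $u$ and above a right vertex $w\ne w_n$ are
\begin{equation}\label{equ:entries}
\wt(T_u)-\varepsilon\, l(T_u)\qquad\text{and}\qquad -\wt(T_w)+\varepsilon\, l(T_w).
\end{equation}
The tree lies in $\ST(\br,\bc)$ exactly when all these entries are positive. Weights are integers, and $0\le\varepsilon\,l(T_v)<1$. Also, a subtree of weight zero contains a left vertex. Hence positivity is equivalent to admissibility. Setting $\varepsilon=0$ in \eqref{equ:entries} gives $M_T$.
\end{proof}

We view a word $v_1\cdots v_L$ in distinct vertices as a walk with steps $\wt(v_i)$. Its heights are $h_i=\wt(v_1)+\dots+\wt(v_i)$.

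\begin{defn}
A \emph{ballot order} is a word that lists all vertices of $K_{m,n}$, ends with $w_n$, and has $h_i>0$ for $0<i<m+n$. For a ballot order $\pi$, we define parents and the graph $T(\pi)$ by the two rules in the introduction. We call $\pi$ \emph{increasing} if letters with a common parent occur in order of increasing index.
\end{defn}

A \emph{plane} tree is a rooted tree in which the children of each vertex are linearly ordered.

\begin{lem}\label{lem:code}
The map $\pi\mapsto T(\pi)$, with children ordered as they occur in $\pi$, is a bijection from ballot orders to admissible plane spanning trees rooted at $w_n$.
\end{lem}

\begin{proof}
We construct the inverse map. For a vertex $v$ of a plane tree with children $v_1,\dots,v_k$, define
\[
\operatorname{word}(v)=\begin{cases}
v\,\operatorname{word}(v_1)\cdots\operatorname{word}(v_k),&\text{if $v$ is a left vertex;}\\
\operatorname{word}(v_1)\cdots\operatorname{word}(v_k)\,v,&\text{if $v$ is a right vertex.}
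\end{cases}
\]
Call a word of length $L\ge1$ \emph{rising} if $h_i\ge h_L>0$ for $1\le i\le L$. Call it \emph{falling} if $h_L\le0$ and $h_i>0$ for $1\le i<L$.

A falling word ends with a right vertex, and the heights before that step are positive. The part before the last letter factors uniquely into rising words: one must cut exactly at the positions whose height is less than all later heights of that part, and these cuts do give rising factors. Conversely, a product of rising words followed by a right vertex is falling if its total weight is at most $0$.

A rising word begins with a left vertex, and the remaining part factors uniquely into falling words. Indeed, each factor must end the first time the height is at most the height at which the factor began. No incomplete factor is left over, because $h_L\le h_i$ for all $i\ge 1$. Conversely, a left vertex followed by a product of falling words is rising if its total weight is positive.

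By induction on length, taking the word of the root is therefore a bijection from admissible plane trees with a left root to rising words, and from those with a right root to falling words. Ballot orders are the falling words that use all vertices and end with $w_n$.

It remains to check that the two rules recover the parents. Let $u$ be a child of a right vertex $w$, and let the step $u$ start at height $h$. All steps from $u$ up to, but excluding, $w$ end above $h$. The step $w$ ends no higher than the starting height of $\operatorname{word}(w)$, which is at most $h$. This is the first rule. Now let $w$ be a child of a left vertex $u$, and let the step $w$ end at height $h$. All steps strictly between $u$ and $w$ start at height at least $h$, while $u$ starts below $h$. This is the second rule.
\end{proof}

\begin{thm}\label{thm:general}
The map $\pi\mapsto T(\pi)$ is a bijection from increasing ballot orders to $\ST(\br,\bc)$. Consequently, \eqref{equ:main} holds for every $\cT(\br,\bc)$, with the sum taken over the increasing ballot orders.
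\end{thm}

\begin{proof}
Each rooted spanning tree has exactly one plane structure in which siblings are ordered by index. So the first claim follows from Lemmas \ref{lem:trees} and \ref{lem:code}. The second follows from Theorem \ref{thm:liu} and \eqref{equ:brion}.
\end{proof}

\section{Central transportation polytopes of order $m\times n$}\label{sec:central}

From now on $\cT=\cT(\br,\bc)$ is central, with row sums $a$ and column sums $b$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Since $am=bn$, the weights $a$ and $-b$ are positively proportional to $n$ and $-m$. Thus the increasing ballot orders are the elements of $\cL_{m,n}$, and Theorem \ref{thm:general} applies. A path $\delta$ has $m!\,(n-1)!$ labelings that end with $w_n$. Permuting the labels of siblings divides them into classes of size $\prod_i\ch_i(\delta)!$, each containing one increasing labeling. This proves \eqref{equ:phi}.
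\end{proof}

\begin{ex}
Let $(m,n)=(5,3)$ and $(a,b)=(3,5)$. The labeled path $\pi=u_1u_2u_3w_1u_4w_2u_5w_3$ has heights $0,3,6,9,4,7,2,5,0$. Writing an arrow from child to parent, we get
\[
u_1,u_5\to w_3,\qquad w_2\to u_1,\qquad u_2,u_4\to w_2,\qquad w_1\to u_2,\qquad u_3\to w_1,
\]
and the transpose of $M_{T(\pi)}$ is
\[
\begin{pmatrix}0&2&3&0&0\\1&1&0&3&0\\2&0&0&0&3\end{pmatrix}.
\]
The underlying path has $5!\,2!/(2!\,2!)=60$ increasing labelings. Of the seven paths in $\cD_{5,3}$, four have $60$ increasing labelings and three have $40$. Hence $\varphi(5,3)=360$.
\end{ex}

We next describe the terms that belong to a single vertex. Put
\[
d=\gcd(m,n),\qquad\kappa=mn/d^2.
\]
Fix a vertex $M$ of $\cT$, and suppose that $\aux(M)$ has $p$ components. Each component has weight zero. So the $i$th one has $k_im/d$ left vertices and $k_in/d$ right vertices, where the $k_i$ are positive integers with sum $d$.

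Contracting $\aux(M)$ in $K_{m,n}$ gives a directed graph $G$ on $\{1,\dots,p\}$, whose edges we call \emph{arcs}. Besides possible loops, $G$ has $\kappa k_ik_j$ arcs from $i$ to $j$ for all $i\ne j$. This number is symmetric in $i$ and $j$, so we may fix a pairing of the arcs from $i$ to $j$ with those from $j$ to $i$.

\begin{defn}
Let $\Gamma_M$ be the graph on $\{1,\dots,p\}$ with one edge $e$ for each of these pairs $\{e^+,e^-\}$, oriented like $e^+$. For a spanning tree $H$ of $\Gamma_M$, let $T(H)$ be the spanning tree of $K_{m,n}$ obtained by adding to $\aux(M)$, for each $e\in H$, the one of $e^+,e^-$ that points away from the component of $w_n$ in $H$.
\end{defn}

\begin{lem}\label{lem:vertex}
We have
\begin{equation}\label{equ:localformula}
f(\fcone(\cT,M),\z)=\sum_H\ \prod_{\alpha\notin E(T(H))}\frac1{1-\z^{\cyc(T(H),\alpha)}},
\end{equation}
where $H$ runs over the spanning trees of $\Gamma_M$. The number of terms is
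\[
\tau(M)=\kappa^{p-1}d^{\,p-2}k_1\cdots k_p,
\]
and the sum of $\tau(M)$ over all vertices $M$ is $\varphi(m,n)$.
\end{lem}

\begin{proof}
Let $T$ be a spanning tree containing $\aux(M)$. The numbers \eqref{equ:entries} with $\varepsilon=0$ are entries of $M$, so they are nonnegative. Hence $T$ is admissible exactly when the edge above each left vertex lies in $\aux(M)$. This says that the edges of $T$ outside $\aux(M)$ point away from the root, that is, $T=T(H)$ for some $H$. Theorems \ref{thm:liu} and \ref{thm:general} now give the first and last claims. The value of $\tau(M)$ follows from Cayley's identity $\sum\prod_i k_i^{\deg i}=k_1\cdots k_p\,d^{\,p-2}$, where the sum is over the trees on $\{1,\dots,p\}$.
\end{proof}

For $m=kn$ we have $p=d=n$ and $\kappa=k$, which gives Liu's count $\tau(M)=k^{n-1}n^{n-2}$. Note that $\kappa=1$ if and only if $m=n$. In that case $M$ is a multiple of a permutation matrix and $\Gamma_M=K_n$.

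\begin{ex}\label{ex:three}
Let $m=n=3$. The lattice points of $\fcone(\cT,M)$ correspond to the nonnegative integer circulations on the complete directed graph with three vertices. Let $R_1,R_2,R_3\in V$ correspond to its directed $2$-cycles, and $R_4,R_5$ to its directed triangles. Each such circulation is uniquely a nonnegative integer combination of the $R_i$ that does not use both $R_4$ and $R_5$. Therefore
\[
f(\fcone(\cT,M),\z)=\frac1{(1-\z^{R_1})(1-\z^{R_2})(1-\z^{R_3})}\left(\frac1{1-\z^{R_4}}+\frac{\z^{R_5}}{1-\z^{R_5}}\right).
\]
This uses two terms, although $\tau(M)=3$.
\end{ex}

The rest of the paper shows that no other order allows such a saving.

\begin{thm}\label{thm:local}
Let $M$ be a vertex of a central transportation polytope $\cT$ of order $m\times n$. Suppose
\begin{equation}\label{equ:competitor}
f(\fcone(\cT,M),\z)=\sum_{i=1}^{\ell}\frac{p_i(\z)}{(1-\z^{r_{i,1}})\cdots(1-\z^{r_{i,D}})},
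\end{equation}
where the $p_i$ are complex Laurent polynomials and $r_{i,j}\in\Z^{mn}\setminus\{0\}$. Then $\ell\ge\tau(M)$ if $(m,n)\ne(3,3)$, and $\ell\ge2$ if $(m,n)=(3,3)$.
\end{thm}

\section{A method for lower bounds}\label{sec:method}

We keep the vertex $M$ fixed and write $\Gamma=\Gamma_M$ and $g=\dim Z(\Gamma)$. To each spanning tree of $\Gamma$ we attach a family of chains of subspaces of $V$. We show that every chain is accounted for by some term of \eqref{equ:competitor}, and we then restrict the chains for which one term can account.

\subsection{Chains of subspaces}
We say that a set $B$ of vectors \emph{carries} a chain of subspaces if $B$ is linearly independent and each member of the chain is spanned by a subset of $B$. The next lemma uses the standard tool of iterated residues; see \cite{Sze,BDV}.

\begin{lem}\label{lem:residue}
Let $A_1,\dots,A_\tau$ be bases of $V$ consisting of integer vectors. Suppose that $\sum_j\prod_{r\in A_j}(1-\z^r)^{-1}$ equals the right side of \eqref{equ:competitor}. If a chain is carried by exactly one $A_j$, then it is carried by $\{r_{i,1},\dots,r_{i,D}\}$ for some $i$.
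\end{lem}

\begin{proof}
Say $A_1$ carries the chain. List $A_1$ as $v_1,\dots,v_D$ so that each member of the chain is spanned by an initial segment, and extend the list to a basis $v_1,\dots,v_{mn}$ of $\R^{mn}$. For $r=\sum a_kv_k$, put $L_r=\sum a_k\xi_k$. If $r\neq0$, let $\tp(r)$ be the largest $k$ with $a_k\ne0$.

Substitute $\exp(-L_r)$ for $\z^r$ and expand in the field $\C((\xi_{mn}))\cdots((\xi_1))$ of iterated Laurent series. If $\tp(r)=k$, then $1/L_r$ is $(a_k\xi_k)^{-1}$ times a power series in the ratios $\xi_j/\xi_k$ with $j<k$. So $\xi_k$ is the only variable that has negative exponents in $1/(1-\exp(-L_r))$.

Take the coefficient of $(\xi_1\cdots\xi_D)^{-1}$ on both sides of the identity. A term with denominator vectors $r_1,\dots,r_D$ can contribute only if $\tp(r_1),\dots,\tp(r_D)$ are $1,\dots,D$ in some order. In that case these vectors carry the chain. Thus $A_j$ contributes $0$ for $j\ne1$, while $A_1$ contributes $1$. Some term of \eqref{equ:competitor} must therefore contribute.
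\end{proof}

We identify $V$ with $Z(G)$ and write $x(\alpha)$ for the value of $x\in V$ on an arc $\alpha$. For a set $X$ of edges of $\Gamma$, let $V_X$ be the space of circulations on $G$ supported on the arcs $e^\pm$ with $e\in X$. Let $\sigma_e\in V_{\{e\}}$ be the circulation with value $1$ on both $e^+$ and $e^-$. For $x\in V$, define $\bar x\in Z(\Gamma)$ by
\[
\bar x(e)=x(e^+)-x(e^-).
\]
If $H$ is a spanning tree, then $V_H$ has basis $\{\sigma_e\mid e\in H\}$, and $\bar x=0$ for all $x\in V_H$. If $X$ contains a spanning tree and $e\notin X$, then
\begin{equation}\label{equ:plane}
x\mapsto(x(e^+),x(e^-))\quad\text{induces an isomorphism}\quad V_{X\cup\{e\}}/V_X\to\R^2 .
\end{equation}

\begin{defn}
A \emph{cotree sequence} is an ordering $\be=(e_1,\dots,e_g)$ of the edges outside some spanning tree $H$ of $\Gamma$. Given such a sequence and $\epsilon\in\{+,-\}^g$, let $\cF(\be,\epsilon)$ be the chain
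\[
U_0\subset U_1'\subset U_1\subset\dots\subset U_g'\subset U_g,
\]
where $U_i=V_{H\cup\{e_1,\dots,e_i\}}$ and $U_i'=\{x\in U_i\mid x(e_i^{\epsilon_i})=0\}$.
\end{defn}

\begin{lem}\label{lem:cover}
If \eqref{equ:competitor} holds, then every chain $\cF(\be,\epsilon)$ is carried by one of the sets $\{r_{i,1},\dots,r_{i,D}\}$.
\end{lem}

\begin{proof}
Let $H$ be the tree of $\be$. For a spanning tree $H'$ of $\Gamma$, let $A_{H'}$ be the basis $\{\cyc(T(H'),\alpha)\}_\alpha$ of $V$. By \eqref{equ:localformula} and Lemma \ref{lem:residue}, it suffices to show that $A_{H'}$ carries the chain exactly when $H'=H$.

The coordinates of $x$ in the basis $A_{H'}$ are its values on the arcs outside $T(H')$. Each member of the chain is defined by vanishing on some arcs outside $T(H)$, so $A_H$ carries the chain. Conversely, suppose that a subset of $A_{H'}$ spans $U_0=V_H$, which has dimension $p-1$. Then $V_H$ vanishes identically on all but $p-1$ of the arcs outside $T(H')$. It does not vanish identically on any of the $2(p-1)$ arcs $e^\pm$ with $e\in H$. So $p-1$ of these arcs lie in $T(H')$, and $H'=H$.
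\end{proof}

\subsection{Marked bases}
We now translate from bases in $V$ to bases of $Z(\Gamma)$.

\begin{defn}\label{defn:marked}
A \emph{marked basis} consists of a basis of $Z(\Gamma)$, a set $C$ of edges, and an injection $e\mapsto\gamma_e$ from $C$ to the basis. The elements $\gamma_e$ are called \emph{marked}, and the other $s=g-|C|$ elements are called \emph{free}. A cotree sequence $(e_1,\dots,e_g)$ \emph{fits} the marked basis if the basis can be listed as $\gamma^1,\dots,\gamma^g$ so that
\begin{enumerate}
\item[(a)] $\gamma^i(e_i)\ne0$, and $\gamma^i(e_j)=0$ for all $j>i$;
\item[(b)] $e_i=e$ whenever $\gamma^i=\gamma_e$.
\end{enumerate}
\end{defn}

The point of the following lemma is that each free element halves the number of available sign vectors.

\begin{lem}\label{lem:reduce}
For every set $B$ of vectors there is a marked basis, with $s$ free elements say, that has the following property. If $B$ carries $\cF(\be,\epsilon)$ for some $\epsilon$, then $\be$ fits the marked basis, and there are at most $2^{g-s}$ such $\epsilon$.
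\end{lem}

\begin{proof}
We may assume that $B$ carries at least one of the chains. All the chains end with $V_{E(\Gamma)}$, so after discarding vectors we may assume that $B$ is a basis of this space. For each edge $e$ of $\Gamma$, let
\[
Q_e=\{x\in B\mid x\text{ occurs in the expansion of $\sigma_e$ in $B$, and }(x(e^+),x(e^-))\ne(0,0)\}.
\]
Put $R=B\setminus\bigcup_eQ_e$. Let $C$ be the set of edges $e$ such that $|Q_e|=2$ and some $x\in Q_e$ has $\bar x(e)\ne0$. For each $e\in C$, choose one such element $x_e$. These definitions involve no chain. We show that the vectors $\gamma_e=\bar x_e$ for $e\in C$, together with the free vectors $\bar x$ for $x\in R$, form the required marked basis.

Suppose $B$ carries $\cF(\be,\epsilon)$, and let $H$ be the tree of $\be$. Put $B_0=B\cap U_0$ and $B_i=B\cap(U_i\setminus U_{i-1})$. These sets partition $B$ and do not depend on $\epsilon$.

First we check that $B_0=\bigcup_{e\in H}Q_e$. For $e\in H$ we have $\sigma_e\in U_0$, so $Q_e\subseteq B_0$. Conversely, any $x\in B_0$ satisfies $x=\sum_{e\in H}x(e^+)\sigma_e$. Comparing the coefficients of $x$ on both sides shows that $x\in Q_e$ for some $e\in H$. Since $\bar x=0$ on $U_0$, we also see that $C\cap H=\emptyset$.

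Now let $i\ge1$. By \eqref{equ:plane}, the set $B_i$ has two elements, and their values on $(e_i^+,e_i^-)$ form a basis of $\R^2$. Moreover, $\sigma_{e_i}\in U_i\setminus U_{i-1}$, and $U_{i-1}$ vanishes on $e_i^\pm$. Hence $Q_{e_i}$ is a nonempty subset of $B_i$, consisting of those elements of $B_i$ that occur in $\sigma_{e_i}$. There are two cases.

If $Q_{e_i}=B_i$, then $e_i\in C$, and we put $x^i=x_{e_i}$.

Otherwise, write $B_i=\{x',x^i\}$ with $Q_{e_i}=\{x'\}$. Then $e_i\notin C$. Also $x^i\in R$, because every other $Q_e$ lies in a different block. Modulo $U_{i-1}$, the vector $x'$ is a nonzero multiple of $\sigma_{e_i}$, so $x'(e_i^+)=x'(e_i^-)\ne0$. By independence, $\bar x^i(e_i)\ne0$. Furthermore $x'\notin U_i'$, which forces $x^i\in U_i'$. As $x^i$ cannot vanish on both $e_i^+$ and $e_i^-$, only one value of $\epsilon_i$ is possible.

The vectors $x^1,\dots,x^g$ are thus exactly the elements of $R$ and the $x_e$ with $e\in C$. The circulations $\gamma^i=\bar x^i$ satisfy (a) and (b), and (a) implies that they form a basis of $Z(\Gamma)$. The second case occurs $s=|R|$ times, so $\be$ determines $s$ of the signs.
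\end{proof}

A \emph{weighting} $\mu$ assigns a nonnegative number to each cotree sequence, in such a way that the sequences of each spanning tree have total weight $1$. The \emph{mass} of a marked basis is the total weight of the sequences that fit it.

\begin{cor}\label{cor:criterion}
Suppose that, for some weighting, every marked basis has mass at most $\Lambda\,2^s$, where $s$ is its number of free elements. Then \eqref{equ:competitor} implies $\ell\ge\tau(M)/\Lambda$.
\end{cor}

\begin{proof}
Give the pair $(\be,\epsilon)$ the weight $2^{-g}\mu(\be)$. These weights add up to $\tau(M)$. By Lemma \ref{lem:reduce}, the pairs whose chains are carried by one term have total weight at most $\Lambda$. By Lemma \ref{lem:cover}, every chain is carried by some term.
\end{proof}

\section{Optimality of the tree formula}\label{sec:optimal}

\subsection{Bases of the cycle space of a dense graph}
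In this subsection $\Gamma$ is any connected graph and $g=\dim Z(\Gamma)$. Consider a basis of $Z(\Gamma)$ in which $s$ elements are called free and the others marked. For an ordering $\gamma^1,\dots,\gamma^g$ of the basis, let $\nu_i$ be the number of edges that lie in the support of $\gamma^i$ but in no earlier support. Put $\omega_i=\nu_i$ if $\gamma^i$ is free and $\omega_i=\min(\nu_i,1)$ if it is marked. Define
\[
W=\frac1{g!}\sum_{\text{orderings}}\omega_1\cdots\omega_g.
\]
In Definition \ref{defn:marked}, an ordering of the basis leaves at most $\omega_i$ choices for $e_i$. Hence
\begin{equation}\label{equ:W}
\text{at most $g!\,W$ cotree sequences fit a marked basis.}
\end{equation}

We compute $W$ by contraction. Suppose all $\nu_i$ are positive, and for each $i$ choose an edge $e_i$ counted by $\nu_i$. The matrix $(\gamma^i(e_j))$ is triangular and invertible, so the remaining edges form a spanning tree $H$. Since $\gamma^1$ is supported on $H\cup\{e_1\}$, its support is a cycle. Contract this cycle. The restrictions of $\gamma^2,\dots,\gamma^g$ form a basis of the new cycle space, and $\nu_2,\dots,\nu_g$ are unchanged. Writing $W_\gamma$ for the value of $W$ after contracting the support of $\gamma$, we obtain, for $g\ge1$,
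\begin{equation}\label{equ:recursion}
gW=\sum_{\gamma\text{ marked}}W_\gamma+\sum_{\gamma\text{ free}}|\operatorname{supp}\gamma|\,W_\gamma .
\end{equation}
Both sums are restricted to basis elements whose support is a cycle.

\begin{defn}
Let $N$ be a positive integer. A graph is \emph{$N$-dense} if it and all its contractions have the following properties, where $\rho+1$ denotes the number of vertices: $\rho\le N+1$, any two vertices are adjacent, and at least $\rho(N+1)-\binom\rho2$ edges are not loops.
\end{defn}

\begin{lem}\label{lem:dense}
If $\kappa\ge2$ and $d\ge2$, then $\Gamma_M$ is $(d-1)$-dense. If $n\ge3$, then $K_n$ is $(n-2)$-dense.
\end{lem}

\begin{proof}
Only the edge count needs proof. A contraction of $\Gamma_M$ with $\rho+1$ vertices has $\kappa\sum_{i<j}k'_ik'_j$ non-loop edges, for some positive integers $k'_0,\dots,k'_\rho$ with sum $d$. The sum is smallest for $(1,\dots,1,d-\rho)$, where it equals $\rho(d-1)-\binom\rho2$. Taking $\kappa=1$ and $d=n$ gives the second claim. This minimum is at least $\rho$, so twice it is at least $\rho d-\binom\rho2$. This gives the first claim.
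\end{proof}

\begin{lem}\label{lem:W}
Let $\Gamma$ be $N$-dense with $\rho+1$ vertices, and put $\beta_j=\prod_{i=0}^{j-1}(N-i/2)^{-1}$ for $0\le j\le N+1$. For every basis with $s$ free elements, we have the following.
\begin{enumerate}
\item[(i)] $W\le\sum_{j=0}^{\rho}\binom sj\binom\rho j\beta_j$.
\item[(ii)] If $s\le2$, then $W\le1+s\rho/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi_s(\rho)$ denote either of the two bounds. It is at least $1$ and is nondecreasing in $s$ and in $\rho$. We use induction on $g$. For $g=0$ we have $W=1$.

Let $g\ge1$. For a basis element $\gamma$, put $a_\gamma=|\operatorname{supp}\gamma|-1$ if its support is a cycle, and $a_\gamma=\rho$ otherwise. Contracting a cycle of length $a+1$ reduces $\rho$ by $a$. So \eqref{equ:recursion} and the induction hypothesis give
\begin{equation}\label{equ:induction}
gW\le\sum_\gamma\Psi_s(\rho-a_\gamma)+\sum_{\gamma\text{ free}}Y(a_\gamma),
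\end{equation}
where the first sum is over the whole basis and
\[
Y(a)=(a+1)\Psi_{s-1}(\rho-a)-\Psi_s(\rho-a).
\]

We make two counts. If $\rho\ge1$, each element with $a_\gamma=0$ is supported on a single loop, and these loops are distinct. By density, at least $\rho N-\binom\rho2$ elements have $a_\gamma\ge1$. If $\rho\ge2$, each element with $a_\gamma\le1$ is supported on a loop or on two parallel edges. It therefore lies in the kernel of the surjection $Z(\Gamma)\to Z(K_{\rho+1})$ that records the net flow between each pair of vertices. So at least $\dim Z(K_{\rho+1})=\binom\rho2$ elements have $a_\gamma\ge2$.

It follows that the first sum in \eqref{equ:induction} is at most $g\Psi_s(\rho)-\Delta$, where
\[
\Delta=\Bigl(\rho N-\tbinom\rho2\Bigr)\bigl(\Psi_s(\rho)-\Psi_s(\rho-1)\bigr)+\tbinom\rho2\bigl(\Psi_s(\rho-1)-\Psi_s(\rho-2)\bigr)\ge0.
\]
Here a summand whose first factor vanishes is omitted. It remains to prove $sY(a)\le\Delta$ for $s\ge1$ and $0\le a\le\rho$.

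For (i), use the identity
\[
\Bigl(\rho N-\binom\rho2\Bigr)\binom{\rho-1}{j-1}+\binom\rho2\binom{\rho-2}{j-1}=j\binom\rho j\Bigl(N-\frac{j-1}2\Bigr)\qquad(1\le j\le\rho).
\]
It gives
\[
\Delta=s\sum_{j=1}^{\rho}\binom{s-1}{j-1}\binom\rho j\beta_{j-1}.
\]
Counting the $j$-subsets that meet a fixed $a$-subset exactly once shows that $\binom\rho j\ge a\binom{\rho-a}{j-1}$. Hence $\Delta\ge sa\Psi_{s-1}(\rho-a)\ge sY(a)$.

For (ii), we have $\Delta=s\rho$. If $s=1$, then $Y(a)\le a\le\rho$. If $s=2$, then $Y(a)=a+(\rho-a)(a-1)/N\le\rho$, because $a-1\le N$.
\end{proof}

\subsection{Complete graphs with one free element}
For $K_n$ and $s=1$, Lemma \ref{lem:W} gives $W\le2+1/(n-2)$, which is slightly too weak for Corollary \ref{cor:criterion}. We treat this case directly.

Let $\Gamma=K_n$, and take a marked basis with $s=1$ that is fitted by at least one sequence. Every fitting sequence consists of the edges of $C$ and one more edge. So $\Gamma-C$ is connected and has a unique cycle $O$, and the extra edge lies on $O$.

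\begin{lem}\label{lem:onefree}
There are sets $S_e\subseteq C$, for $e\in O$, such that $e$ precedes all of $S_e$ in every fitting sequence containing $e$. Moreover, the numbers $q_e=|S_e|+1$ and $\Sigma=\sum_{e\in O}1/q_e$ satisfy the following.
\begin{enumerate}
\item[(i)] If $n\ge6$, then $\Sigma\le2$.
\item[(ii)] If $n=5$, then $\Sigma\le31/15$. If in addition $|O|\le4$, then $\Sigma\le28/15$.
\item[(iii)] If $n=4$, then $\Sigma\le7/3$, and at most one $q_e$ equals $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be the linear functional on $Z(\Gamma)$ that is $1$ on the free element and $0$ on the marked ones. For $e\in O$, the evaluations at the edges of $C\cup\{e\}$ form a basis of the dual space. Expand $\lambda$ in this basis, and let $S_e$ be the set of edges of $C$ that occur.

Consider a fitting sequence with $e_i=e\in O$. Then $\gamma^i$ is the free element. The marked elements $\gamma^1,\dots,\gamma^{i-1}$ span the common kernel of the evaluations at $e_i,\dots,e_g$. So $\lambda$ is a combination of these evaluations, which shows that $e$ precedes $S_e$. Since $\gamma^i$ vanishes on $e_{i+1},\dots,e_g$, the evaluation at $e$ does occur in $\lambda$. Thus $\lambda$ is nonzero on the circulation around $O$. It follows that every edge of $O$ occurs in its own expansion of $\lambda$.

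Let $e\ne e'$ be edges of $O$, and suppose that the two components of $\Gamma-C-e-e'$ have $j$ and $n-j$ vertices. Subtracting the two expansions of $\lambda$ gives a nonzero element of $Z(\Gamma)^\perp$ supported on $S_e\cup S_{e'}\cup\{e,e'\}$. This element is the potential difference of a function that is constant on each of the two components. Its support therefore consists of all $j(n-j)$ edges between them. Hence
\begin{equation}\label{equ:cut}
q_e+q_{e'}\ge j(n-j).
\end{equation}

Choose $e$ with $q=q_e$ minimal. As $e'$ moves along the path $O-e$, the component containing a fixed end of $e$ takes distinct sizes $j$. So for some $J\subseteq\{1,\dots,n-1\}$ with $|J|=|O|-1$,
\begin{equation}\label{equ:sigma}
\Sigma\le\frac1q+\sum_{j\in J}\frac1{\max(q,\ j(n-j)-q)}.
\end{equation}

Let $n\ge6$. If $q\ge n/2$, then $\Sigma\le n/q\le2$. Otherwise $1\le q\le(n-1)/2$, and
\[
\Sigma\le\frac1q+\frac2{n-1-q}+\frac{n-3}{2n-4-q}.
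\]
The right side is convex in $q$ on this interval. It is at most $1+\frac12+\frac12$ at $q=1$, and at most $\frac65+\frac23$ at $q=(n-1)/2$. This proves (i).

Let $n=5$. In the cases $q=1$, $q=2$ and $q\ge3$, the bound \eqref{equ:sigma} is at most $31/15$, $2$ and $5/3$, respectively. If $|J|\le3$, it is at most $28/15$, $7/4$ and $4/3$. This proves (ii).

For $n=4$, the bound is at most $7/3$ if $q=1$ and at most $2$ otherwise. The last claim of (iii) follows from \eqref{equ:cut}.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $d=1$ or $m=n=2$, then $\tau(M)=1$, and the claim holds because the MGF is nonzero. In the other cases we apply Corollary \ref{cor:criterion}. When $s=0$, all fitting sequences are orderings of $C$, so the mass is at most $1$ for any weighting. We may therefore assume $s\ge1$. For the \emph{uniform} weighting $\mu=1/g!$, the mass is at most $W$ by \eqref{equ:W}.

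\smallskip
\emph{Case 1: $m\ne n$.} Here $\kappa\ge2$, and Lemma \ref{lem:W} applies with $N=d-1\ge\rho$. We have
\[
\binom\rho j\beta_j=\frac1{j!}\prod_{i=0}^{j-1}\frac{\rho-i}{N-i/2}\le1,
\]
so $W\le2^s$. The uniform weighting gives $\Lambda=1$.

\smallskip
Before the next two cases, we record that
\begin{equation}\label{equ:slack}
W\le\tfrac{23}{24}\,2^s\qquad\text{for $\Gamma=K_n$ with $n\ge5$ and $s\ge2$.}
\end{equation}
To see this, take $N=n-2\ge3$ and $\rho=N+1$. For $s=2$, Lemma \ref{lem:W}(ii) gives $W\le11/3$, which suffices. For $s\ge3$, put $\theta_j=\binom\rho j\beta_j$. Then
\[
\theta_1=\frac{N+1}N\le\frac43,\qquad\theta_2=\frac{N+1}{2N-1}\le\frac45,\qquad\theta_j\le\frac{\theta_{j-1}}j\le\frac4{15}\quad(3\le j\le\rho).
\]
So Lemma \ref{lem:W}(i) gives
\[
\frac W{2^s}\le\frac4{15}+\frac{4s^2+12s+11}{15\cdot2^s}.
\]
The right side equals $23/24$ at $s=3$ and decreases afterwards.

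\smallskip
\emph{Case 2: $m=n\ge6$.} Use the uniform weighting. Among the orderings of $C\cup\{e\}$, the fraction in which $e$ precedes $S_e$ is $1/q_e$. So for $s=1$ the mass is at most $\Sigma\le2$, by Lemma \ref{lem:onefree}. Together with \eqref{equ:slack}, this gives $\Lambda=1$.

\smallskip
For $n=5$ and $n=4$ we modify the weighting by a parameter $0<\eta\le1/(g-1)$. Trees that are not paths keep the uniform weights. If $H$ is a path, a sequence of $H$ gets weight $(1+\eta-g\eta)/g!$ if it begins with the edge joining the two ends of $H$, and weight $(1+\eta)/g!$ otherwise. These weights have sum $1$.

The mass is now at most $(1+\eta)W$, and for $s=1$ it is at most $(1+\eta)\Sigma$. If $s=1$ and $|O|=n$, we can do better. For each $e\in O$, the tree $O-e$ is a path whose ends are joined by $e$. Every ordering that begins with $e$ has $e$ before $S_e$. So the orderings of $C\cup\{e\}$ with $e$ before $S_e$ have total weight $(1+\eta)/q_e-\eta$, and the mass is at most $(1+\eta)\Sigma-n\eta$.

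\smallskip
\emph{Case 3: $m=n=5$.} Here $g=6$, and we take $\eta=1/44$. For $s\ge2$, the mass is at most $\frac{45}{44}\cdot\frac{23}{24}\,2^s<2^s$. For $s=1$, it is at most $\frac{45}{44}\cdot\frac{28}{15}<2$ if $|O|\le4$, and at most $\frac{45}{44}\cdot\frac{31}{15}-\frac5{44}=2$ if $|O|=5$. Thus $\Lambda=1$ again.

\smallskip
\emph{Case 4: $m=n=4$.} Here $g=3$, and we take $\eta=1/8$. We show that $\Lambda=17/16$ works. Contracting a triangle of $K_4$ leaves three parallel edges, and contracting a $4$-cycle leaves two loops. So an ordering that contributes to $W$ has $(\nu_1,\nu_2,\nu_3)=(3,2,1)$ or $(4,1,1)$.

If $s=3$, then $W\le6$, and the mass is at most $27/4<8$.

If $s=2$, the two orderings that start with the marked element contribute at most $2+2$ to $6W$. The two that start with a given free element contribute at most $\max(6+3,4+4)=9$. So $W\le22/6$, and the mass is at most $33/8<\frac{17}{16}\cdot4$.

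If $s=1$ and $|O|=4$, the mass is at most $\frac98\cdot\frac73-\frac48=\frac{17}8$. If $s=1$ and $|O|=3$, each edge of $O$ contributes at most $1$. At least two of the three have $q_e\ge2$, and each of these contributes at most $9/16$. The mass is again at most $17/8$.

Therefore $\ell\ge16\cdot\frac{16}{17}>15$. Since $\ell$ is an integer, $\ell\ge16=\tau(M)$.

\smallskip
\emph{Case 5: $m=n=3$.} Here $g=1$, and every mass is at most $\tau(M)=3$. So $\Lambda=3/2$ works, and $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Suppose \eqref{equ:barvinok} holds for $P=\cT$. By the Vandermonde determinant, the sequences $(\z^{tv})_{t\ge1}$ for distinct $v\in\Z^{mn}$ are linearly independent over $\C(\z)$. Comparing \eqref{equ:barvinok} with \eqref{equ:brion}, we see that for each vertex $M$, the terms with $v_i=M$ give an expression of the form \eqref{equ:competitor}.

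If $(m,n)\ne(3,3)$, then Theorem \ref{thm:local} and Lemma \ref{lem:vertex} give $\ell\ge\sum_M\tau(M)=\varphi(m,n)$. Theorem \ref{thm:formula} attains this bound. If $(m,n)=(3,3)$, each of the six vertices needs at least two terms, and Example \ref{ex:three} shows that two suffice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV} W. Baldoni-Silva, J. A. De Loera and M. Vergne, \emph{Counting integer flows in networks}, Found. Comput. Math. \textbf{4} (2004), 277--314.

\bibitem{BP} A. Barvinok and J. E. Pommersheim, \emph{An algorithmic theory of lattice points in polyhedra}, New Perspectives in Algebraic Combinatorics, MSRI Publ. 38, Cambridge Univ. Press, 1999, 91--147.

\bibitem{Bol} E. D. Bolker, \emph{Transportation polytopes}, J. Combin. Theory Ser. B \textbf{13} (1972), 251--262.

\bibitem{Cun} W. H. Cunningham, \emph{A network simplex method}, Math. Programming \textbf{11} (1976), 105--116.

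\bibitem{DLY} J. A. De Loera, F. Liu and R. Yoshida, \emph{A generating function for all semi-magic squares and the volume of the Birkhoff polytope}, J. Algebraic Combin. \textbf{30} (2009), 113--139.

\bibitem{JXZZ} X. Jiang, G. Xin, C. Zhang and Y. Zhong, \emph{Exact Ehrhart series of Birkhoff polytopes via constant terms and finite-field evaluation}, arXiv:2609.25863.

\bibitem{KW} V. Klee and C. Witzgall, \emph{Facets and vertices of transportation polytopes}, Mathematics of the Decision Sciences, Part 1, Amer. Math. Soc., 1968, 257--282.

\bibitem{Koc} Yu. Yu. Kochetkov, \emph{Enumeration of one class of plane weighted trees}, J. Math. Sci. \textbf{209} (2015), 282--291.

\bibitem{Liu} F. Liu, \emph{Perturbation of transportation polytopes}, J. Combin. Theory Ser. A \textbf{120} (2013), 1539--1561. Statements are numbered as in arXiv:1203.0815.

\bibitem{LS} S. Lu and Y. Song, \emph{Enumeration of weighted plane trees by a permutation model}, arXiv:2601.07544.

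\bibitem{Sze} A. Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Internat. Math. Res. Notices (1998), 937--956.

\bibitem{XXZ} G. Xin, X. Xu and Z. Zhang, \emph{A combinatorial simplicial cone decomposition}, arXiv:2501.06691.

\bibitem{YKK} V. A. Yemelichev, M. M. Kovalev and M. K. Kravtsov, \emph{Polytopes, Graphs and Optimisation}, Cambridge Univ. Press, 1984.

\end{thebibliography}

\end{document}
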